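\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Intrinsic Volumes of the Brownian Motion Body\\ by Dissection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Gao--Vitale formulas for the intrinsic volumes of the Brownian motion body and of the orthoschemes that approximate it. Cutting a prism into congruent orthoschemes gives the first intrinsic volume, and the same cuts in a doubled orthoscheme give all the others. No solid angles or probabilities are computed.
\end{abstract}

\section{Introduction}
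Intrinsic volumes do not depend on the ambient dimension, and so they make sense in Hilbert space: for a convex set $K$, one takes $V_k(K)$ to be the supremum of $V_k(L)$ over the finite-dimensional convex bodies $L\subset K$. A basic example is the {\it Brownian motion body} $K_B$, the closed convex hull in $L_2[0,1]$ of the indicator functions $B(t)$ of the intervals $[0,t]$, $0\le t\le1$. Any other curve in Hilbert space with $B(0)=0$ and $\|B(t)-B(s)\|^2=|t-s|$ has the same inner products and gives a congruent body. Gao and Vitale \cite{gv} found its intrinsic volumes:

\begin{theorem}\label{main}
Let $\omega_k$ be the volume of the unit ball of $\R^k$. Then, for every $k\ge1$,
$$V_k(K_B)=\omega_k/k!\,.$$
\end{theorem}

They obtained this as a limit of the following formula, which we also prove.

\begin{theorem}\label{discrete}
Let $S_n=\{x\in\R^n:1\ge x_1\ge\cdots\ge x_n\ge0\}$. For $k,n\ge1$,
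$$V_k(S_n)=\frac1{k!}\sum_{A}\frac1{\sqrt{l_1l_2\cdots l_k}}\,,$$
the sum being over the set $A$ of $k$-tuples of positive integers with $l_1+\cdots+l_k\le n$.
\end{theorem}

Several proofs are known. The one in \cite{gv} describes the normal cones of the orthoscheme $S_n$ and assembles copies of them into partitions of space. Theorem 1 is equivalent, by a theorem of Tsirelson, to Eldan's formula for the mean volume of a Brownian convex hull (\cite{eld}, \cite{kz}), and it is also a limiting case of Kabluchko's formulas for conic intrinsic volumes (\cite{kab}). Vysotsky and Zaporozhets \cite{vz} derive Theorem 2 from the face probabilities of the convex hull of a random walk (see also \cite{bb}). The closest argument to ours is that of Bolotin and Zaporozhets \cite{bz}. On the way to much more general results, they apply a valuation to the $n!$ simplices of a triangulated cube and invert on the lattice of set partitions; Theorem 2 then follows through mixed volumes and Gaussian projections.

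The proof below needs no angle sums, face probabilities, inversion formula or random projections. It consists of making $n$ hyperplane cuts in each of two polytopes. Both dissections are classical (see Section 5). What appears to be new is that they suffice to determine every $V_k(S_n)$.

Section 2 lists the standard facts we use, describes the cuts, and illustrates them in low dimension. Theorem 2 is proved in Section 3, and Theorem 1 in Section 4.

\section{Preliminary Facts and Low-Dimensional Cases}
A convex body is a non-empty compact convex set, possibly without interior points. In finite dimensions, $V_k$ is monotone, continuous in the Hausdorff metric, homogeneous of degree $k$, and the same on congruent bodies. Also $V_0=1$, $V_k$ is $k$-volume on bodies of dimension at most $k$, and the following rules hold (\cite[Chapters 4 and 5]{sch}, \cite[Chapter 9]{kr}).
\begin{itemize}
\item[(a)] If a hyperplane $H$ meets $C$, and $C^+$, $C^-$ are the parts of $C$ in the two closed half-spaces, then $V_k(C)=V_k(C^+)+V_k(C^-)-V_k(C\cap H)$.
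\item[(b)] For Minkowski sums, $V_1(C+D)=V_1(C)+V_1(D)$.
\item[(c)] For orthogonal products, $V_k(C\times D)=\sum_{p=0}^kV_p(C)V_{k-p}(D)$.
\end{itemize}
Rule (a) is the valuation property, and (b) holds because $V_1$ is a multiple of the mean width. Rule (c) is Fubini's theorem for Hadwiger's integral $\int e^{-\pi\dist(x,C)^2}dx=\sum_kV_k(C)$, a form of Steiner's formula (\cite{had75}): apply it to $tC\times tD$ and compare powers of $t$.

We write $\one=(1,\dots,1)$, in any dimension, and let $S_0$ be a point. Our cuts sort the points of a body by the number of coordinates that exceed $1$.

\begin{proposition}\label{cut}
Let $C\subset\{x\in\R^n:x_1\ge\cdots\ge x_n\}$ be a convex body containing $\one$, and put
$$C_j=\{x\in C:\ x_i\ge1\text{ for }i\le j,\ \ x_i\le1\text{ for }i>j\},\qquad D_j=\{x\in C:x_j=1\}.$$
Then
$$V_k(C)=\sum_{j=0}^nV_k(C_j)-\sum_{j=1}^nV_k(D_j).$$
\end{proposition}

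\begin{proof}
Let $R_j=\{x\in C:x_i\ge1\text{ for }i\le j\}$, so that $R_0=C$ and $R_n=C_n$. All these sets contain $\one$. Since the coordinates are ordered, the hyperplane $x_j=1$ meets $R_{j-1}$ in $D_j$ and divides it into $C_{j-1}$ and $R_j$. By (a),
$$V_k(R_{j-1})-V_k(R_j)=V_k(C_{j-1})-V_k(D_j).$$
Sum over $j=1,\dots,n$.
\end{proof}

The next two cases are not needed later, but they show the whole method.

\bigskip
\noindent $\bf n=2$
\medskip

Sliding the segment $S_1\times\{0\}$ along $(1,1)$ sweeps out a parallelogram, which the line $x_1=1$ cuts into two copies of $S_2$ with a unit edge in common. By (b) and (a), $1+\sqrt2=2V_1(S_2)-1$, so $V_1(S_2)=1+1/\sqrt2$.

\bigskip
\noindent $\bf n=3$
\medskip

Sliding $S_2\times\{0\}$ along $(1,1,1)$ sweeps out a prism, which is cut into three copies of $S_3$ along two copies of $S_2$. Thus $V_1(S_2)+\sqrt3=3V_1(S_3)-2V_1(S_2)$, and $V_1(S_3)=1+1/\sqrt2+1/\sqrt3$.

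The doubled tetrahedron $2S_3$ is cut into two copies of $S_3$ and two of $S_1\times S_2$, along two copies of $S_2$ and a unit square. By (a) and (c),
$$4V_2(S_3)=2V_2(S_3)+2\,[V_2(S_2)+V_1(S_2)]-2V_2(S_2)-1,$$
so $V_2(S_3)=1/2+1/\sqrt2$.

\section{General Dimension}
To prove Theorem 2, we determine the formal power series
$$g_k(z)=(1-z)\sum_{n\ge0}V_k(S_n)z^n,\qquad k\ge0.$$
Since $V_0=1$, we have $g_0=1$.

\bigskip
\noindent{\bf The prism.} For $n\ge1$, apply Proposition \ref{cut} to
$$C=(S_{n-1}\times\{0\})+[0,\one]=\{x:\ x_n+1\ge x_1\ge\cdots\ge x_n,\ \ 0\le x_n\le1\}.$$
Here $C_0=S_n$. Also $C_n=D_n$, so these two terms cancel. For $1\le j\le n-1$, the piece $C_j$ is defined by
$$1\ge x_{j+1}\ge\cdots\ge x_n\ge x_1-1\ge\cdots\ge x_j-1\ge0,$$
and $D_j$ is the part of it where the last inequality is an equality. The isometry
$$x\mapsto(x_{j+1},\dots,x_n,\,x_1-1,\dots,x_j-1)$$
therefore takes $C_j$ onto $S_n$ and $D_j$ onto $S_{n-1}\times\{0\}$. Hence
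\begin{equation}\label{prism}
V_k(C)=nV_k(S_n)-(n-1)V_k(S_{n-1}).
\end{equation}
The segment $[0,\one]$ has length $\sqrt n$, so $V_1(C)=V_1(S_{n-1})+\sqrt n$ by (b). Comparison with (\ref{prism}) gives $V_1(S_n)-V_1(S_{n-1})=1/\sqrt n$. As $V_1(S_0)=0$, this says that
\begin{equation}\label{first}
g_1(z)=\sum_{l\ge1}\frac{z^l}{\sqrt l}\,.
\end{equation}

\bigskip
\noindent{\bf The doubled orthoscheme.} Now apply Proposition \ref{cut} to
$$C=2S_n=\{x:2\ge x_1\ge\cdots\ge x_n\ge0\}.$$
This time the pieces are orthogonal products:
$$C_j=(\one+S_j)\times S_{n-j},\qquad D_j=(\one+S_{j-1})\times\{1\}\times S_{n-j}.$$
By homogeneity,
$$2^kV_k(S_n)=\sum_{i+j=n}V_k(S_i\times S_j)-\sum_{i+j=n-1}V_k(S_i\times S_j),$$
where $i,j\ge0$; this is also true for $n=0$. Multiplying by $z^n$, summing over $n$ and using (c), we get
$$2^k\,\frac{g_k}{1-z}=(1-z)\sum_{p=0}^k\frac{g_p}{1-z}\cdot\frac{g_{k-p}}{1-z}\,,
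\qquad\text{that is,}\qquad 2^kg_k=\sum_{p=0}^kg_p\,g_{k-p}.$$
It follows that
\begin{equation}\label{power}
g_k=g_1^k/k!\,.
\end{equation}
Indeed, this is clear for $k=0,1$, and for $k\ge2$ induction gives
$$(2^k-2)\,g_k=\sum_{p=1}^{k-1}\frac{g_1^k}{p!\,(k-p)!}=(2^k-2)\,\frac{g_1^k}{k!}\,.$$

By (\ref{first}) and (\ref{power}),
$$\sum_{n\ge0}V_k(S_n)z^n=\frac1{k!}\cdot\frac1{1-z}\,\Bigl(\sum_{l\ge1}\frac{z^l}{\sqrt l}\Bigr)^k.$$
Equating the coefficients of $z^n$ proves Theorem 2. \qed

\begin{remark}
Gao's formula for the Brownian bridge simplex (\cite{gao}) comes from the same prism. This simplex $S_n'$ is the orthogonal projection of $S_{n-1}\times\{0\}$ onto $\one^\perp$. Adding $[0,\one]$ to a convex body increases its volume by $\sqrt n$ times the $(n-1)$-volume of its projection onto $\one^\perp$. Applying this to the parallel bodies of $S_{n-1}\times\{0\}$ and using Steiner's formula, we see that the prism has $V_{k+1}(C)=V_{k+1}(S_{n-1})+\sqrt n\,V_k(S_n')$. So (\ref{prism}) and Theorem 2 give
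$$V_k(S_n')=\sqrt n\,[V_{k+1}(S_n)-V_{k+1}(S_{n-1})]
=\frac{\sqrt n}{(k+1)!}\sum_{\substack{l_1+\cdots+l_{k+1}=n\\ l_i\ge1}}\frac1{\sqrt{l_1\cdots l_{k+1}}}\,.$$
\end{remark}

\section{Proof of Theorem 1}
As in \cite{gv}, we approximate $K_B$ by $K_n=\conv\{B(0),B(1/n),\dots,B(1)\}$. The successive differences of these vertices are orthogonal and of length $n^{-1/2}$. Thus $K_n$ is congruent to $n^{-1/2}S_n$, and
$$k!\,V_k(K_n)=n^{-k/2}\sum_A\frac1{\sqrt{l_1\cdots l_k}}\,.$$
Since $2(\sqrt{l+1}-\sqrt l)\le1/\sqrt l\le2(\sqrt l-\sqrt{l-1})$, each term of the sum lies between the volumes of
$$\{y\in\R^k:l_i\le y_i^2<l_i+1\text{ for all }i\}\quad\text{and}\quad\{y\in\R^k:l_i-1<y_i^2\le l_i\text{ for all }i\}.$$
As $(l_1,\dots,l_k)$ runs through $A$, the sets of the second kind are disjoint subsets of the ball $\|y\|\le\sqrt n$. Those of the first kind cover the part of this ball where every $|y_i|\ge1$. After rescaling,
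\begin{equation}\label{squeeze}
\vol\{y\in\R^k:\|y\|\le1,\ \min_i|y_i|\ge n^{-1/2}\}\ \le\ k!\,V_k(K_n)\ \le\ \omega_k.
\end{equation}
The left side tends to $\omega_k$, and $K_n\subset K_B$, so $V_k(K_B)\ge\omega_k/k!$.

For the upper bound, let $L\subset K_B$ be a convex body in a finite-dimensional subspace $E$. Let $P_n$ be the orthogonal projection of $L_2[0,1]$ that averages a function over each interval $[(i-1)/n,\,i/n]$. It sends each $B(t)$ to a convex combination of two consecutive vertices of $K_n$, so $P_nL\subset P_nK_B\subset K_n$.

In order to use continuity in a fixed dimension, we move $P_nL$ back into $E$. Let $T_n$ be the positive semidefinite operator on $E$ with $\langle T_n^2f,h\rangle=\langle P_nf,P_nh\rangle$ for $f,h\in E$. Then $\|T_nf\|=\|P_nf\|$ on $E$, so $T_nL$ is congruent to $P_nL$. Since $P_nf\to f$ for every $f$ and $E$ is finite-dimensional, $T_n^2$ tends to the identity, and hence so does $T_n$. By continuity, monotonicity and (\ref{squeeze}),
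$$V_k(L)=\lim_{n\to\infty}V_k(T_nL)=\lim_{n\to\infty}V_k(P_nL)\le\omega_k/k!\,.$$
Taking the supremum over $L$ completes the proof. \qed

\section{Acknowledgments}
Both theorems, and the plan of deducing the first from the second, are due to Gao and Vitale \cite{gv}. The dissection of $2S_n$ is Hadwiger's canonical simplex decomposition (\cite[Section 1.2.6]{had57}, \cite[Theorem 4.2]{lm}). The fact that its pieces are orthogonal products when the simplex is an orthoscheme is used in his characterization of intrinsic volumes. The dissection of a triangular prism is in Euclid ({\it Elements} XII.7), and the version with congruent pieces belongs to the theory of Hill's simplices (\cite{had51}). Formula (\ref{first}) is equivalent to the Gaussian case of Kac's formula for the expected maximum of a random walk (\cite{kac}), and the exponential form $\sum_kg_k=\exp g_1$ of (\ref{power}) parallels Spitzer's identity (\cite{spi}). Valuation identities were applied to this problem earlier by Bolotin and Zaporozhets \cite{bz}.

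\end{document}
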